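\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemalph}{Lemma}
\renewcommand{\thelemalph}{\Alph{lemalph}}

\newtheorem*{thmnonlc}{Theorem~\ref{thm:nonlc}}
\newtheorem*{thmclass}{Theorem~\ref{thm:class}}
\newtheorem*{thmvertex}{Theorem~\ref{thm:vertex}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}

\begin{document}

\title[Inscribed rectangles and accessible points]{Inscribed rectangles and accessible points\\ of plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every plane continuum which is not locally connected contains the four vertices of a rectangle.  It follows that the arc and the simple triod are the only nondegenerate continua which can be placed in the plane with no inscribed rectangle.  In particular, every copy of the pseudo-arc in the plane has an inscribed rectangle, which answers a question of Morales-Fuentes and Villanueva-Segovia.
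\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the rectangular peg problem for general continua: which continua contain the vertices of a rectangle, no matter how they are embedded in the plane?  Our main result, Theorem~\ref{thm:class} below, solves this problem completely.  It answers a question of Morales-Fuentes and Villanueva-Segovia \cite{mv2026}, who asked whether every nondegenerate homogeneous plane continuum has this property.  They observed that, by the classification of such continua \cite{hoehn-oversteegen2016}, this comes down to the case of the pseudo-arc, and they posed the problem of finding an embedding of the pseudo-arc with no inscribed rectangle.  We show that there is no such embedding.

We identify the plane with $\C$.  By a \emph{continuum} we mean a nonempty compact connected metric space, and it is \emph{nondegenerate} if it has more than one point.  A \emph{simple triod} is a space homeomorphic to the letter $\mathsf{T}$.  A continuum is \emph{arc-like} if it can be covered by chains of open sets of arbitrarily small diameter.  It is \emph{indecomposable} if it is not the union of two proper subcontinua.  The \emph{pseudo-arc} is the unique nondegenerate arc-like continuum all of whose subcontinua are indecomposable.  A space is \emph{connected im kleinen} at a point if that point has arbitrarily small connected neighbourhoods, not necessarily open.  A space which has this property at every point is locally connected.

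Rectangles always have sides of positive length, and circles and disks are always round.  A rectangle is \emph{inscribed} in a set $X \subset \C$ if its four vertices belong to $X$.  A point $p$ of a continuum $X \subset \C$ is \emph{accessible} if some arc in $\C$ meets $X$ in the point $p$ alone.

The problem goes back to the question of Toeplitz from 1911 on squares inscribed in simple closed curves; see the survey \cite{matschke2014}.  Vaughan proved that every simple closed curve has an inscribed rectangle (see \cite{meyerson1981}), and Schwartz \cite{schwartz2020} proved that all but at most four points of the curve are vertices of such rectangles.  For smooth curves, Greene and Lobb \cite{greene-lobb2021} obtained rectangles of every aspect ratio.  Beyond curves, Morales-Fuentes and Villanueva-Segovia settled the problem for locally connected continua \cite{mv2021}, and recently proved that every continuum which separates the plane has an inscribed rectangle \cite[Theorem~I]{mv2026}.  This leaves the non-separating continua which are not locally connected.  They include all arc-like continua other than the arc and the point.  We treat them all at once.

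\begin{theorem}
\label{thm:nonlc}
Let $X \subset \C$ be a continuum which is not locally connected.  Then there is $c > 0$ such that, for every $\varepsilon > 0$, some rectangle inscribed in $X$ has one side of length at least $c$ and an adjacent side of length at most $\varepsilon$.
\end{theorem}

Together with the locally connected case, this gives the classification.

\begin{theorem}
\label{thm:class}
A nondegenerate continuum has a plane embedding with no inscribed rectangle if and only if it is an arc or a simple triod.
\end{theorem}

Theorem~\ref{thm:class} contains the theorem of \cite{mv2026} on separating continua, which is not used in the proof.

Vaughan's argument rests on an obstruction to embedding in $\mathbb{R}^3$.  Ours stays in the plane, and loosely resembles a construction of Ammerlaan and Hoehn \cite{ammerlaan-hoehn2024}.  To embed an arc-like continuum together with a ray, they record the pattern which the ray makes in chains of small sets covering the continuum.  They then copy this pattern in the complement of the continuum, using an accessible point as an anchor.  We also copy a pattern from the continuum into its complement, but we do so in order to \emph{produce} accessible points.

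Chains of small disks give paths which follow $X$.  From these we obtain a connected family of chords $bb'$ of $X$, shrinking to a point, each perpendicular to the segment from $b$ to a given point $a \in X$.  Translate each chord so that it starts at $a$.  The far ends trace out a continuum attached to $a$, and any further point of $X$ on this continuum completes an inscribed rectangle.  So if there are no such rectangles, then $a$ is accessible.  The size of the attached continuum does not degenerate as $a$ varies, and this turns out to be impossible where infinitely many strands of $X$ accumulate.

The family of chords is found by an argument in the spirit of Hopf's work on chords of plane continua \cite{hopf1937}, using the continuous choice of secant directions from his proof of the Umlaufsatz \cite{hopf1935}.  The last step is related to the classical theorem of Schoenflies which derives local connectedness from accessibility.

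The same construction also locates the vertices.

\begin{theorem}
\label{thm:vertex}
\leavevmode
\begin{enumerate}
\item Let $X \subset \C$ be a continuum which contains no circle, and suppose $X$ is not connected im kleinen at $p \in X$.  If $p$ is not accessible, then $p$ is a vertex of a rectangle inscribed in $X$.
\item If $X$ is an arc-like continuum and $p \in X$, then there is a plane embedding of $X$ in which $p$ is not a vertex of any inscribed rectangle.
\end{enumerate}
\end{theorem}

A nondegenerate indecomposable plane continuum is nowhere connected im kleinen, and by a theorem of Mazurkiewicz \cite{mazurkiewicz1929} its accessible points form a meagre subset.  Hence, in every plane copy of the pseudo-arc, a residual set of points are vertices of inscribed rectangles.  Part (2), which is a quick consequence of the solution of the Nadler-Quinn problem \cite{aah2024}, shows that ``a residual set of points'' cannot be replaced by ``all points''.

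\section{Preliminaries}
\label{sec:prelim}

Write $B(p,r)$ and $\overline{B}(p,r)$ for the open and closed disks with centre $p$ and radius $r$.  Let $\langle z,w \rangle = \re(z\overline{w})$ be the usual inner product, and let $\Arg$ denote the argument with values in $(-\pi,\pi]$.

The following result is used only to deduce Theorem~\ref{thm:class} from Theorem~\ref{thm:nonlc}.

\begin{lemalph}[\cite{mv2021}]
\label{lem:lc}
If $X \subset \C$ is a nondegenerate locally connected continuum which is neither an arc nor a simple triod, then $X$ has an inscribed rectangle.
\end{lemalph}

The next one is used only for part (2) of Theorem~\ref{thm:vertex}.

\begin{lemalph}[Theorem~1.1 of \cite{aah2024}]
\label{lem:nq}
For every arc-like continuum $X$ and every $p \in X$, there is a plane embedding of $X$ in which $p$ is accessible.
\end{lemalph}

We also need some classical facts.  For (1)--(4), see Chapters~4 and~5 of \cite{nadler1992}.  Statement (5) is a form of the unicoherence of the disk; see \cite[\S 57]{kuratowski1968}.

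\begin{lemalph}
\label{lem:classical}
\leavevmode
\begin{enumerate}
\item Let $A_0,A_1$ be closed subsets of a compact metric space $F$.  If no continuum in $F$ meets both, then $F$ is the union of disjoint closed sets $F_0 \supset A_0$ and $F_1 \supset A_1$.
\item If $U$ is a proper subset of a continuum, then the closure of each component of $U$ meets the boundary of $U$.
\item Every sequence of continua in a compact metric space has a subsequence which converges, in the Hausdorff metric, to a continuum.
\item A continuum cannot fail to be connected im kleinen at exactly one point.
\item Let $F_0,F_1$ be disjoint closed subsets of a closed triangle $D$, and let $x_i \in F_i$.  Then some continuum in $D \setminus (F_0 \cup F_1)$ separates $x_0$ from $x_1$ in $D$.
\end{enumerate}
\end{lemalph}

\section{Proofs of the main theorems}
\label{sec:main proofs}

Two lemmas lead up to the construction of the chords in Proposition~\ref{prop:chords}.  For $z \in \C$ and $0 < \kappa < \frac{\pi}{2}$, consider the closed wedge
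\[ G(z,\kappa) = \{\zeta \in \C : \im(\zeta - z) \leq -|\re(\zeta - z)| \tan\kappa\} ,\]
which has its apex at $z$ and opens downwards.  The first lemma says that an arc joining the two faces of a wedge has a connected family of nearly horizontal chords, and that the direction of these chords may be prescribed within an error of $\kappa$.

\begin{lemma}
\label{lem:wedge}
Let $G = G(z,\kappa)$ and $\lambda > 0$.  Let $\gamma \colon [0,1] \to \C$ be a continuous injection which avoids the interior of $G$, such that $\gamma(0),\gamma(1) \in \partial G$ and
\[ \re \gamma(0) < \re z - \lambda, \qquad \re \gamma(1) > \re z + \lambda .\]
On the triangle $D = \{(s,t) : 0 \leq s \leq t \leq 1\}$ put $v(s,t) = \gamma(t) - \gamma(s)$, and let $D_\lambda$ be the set where $|v| \leq \lambda$.  Suppose $u \colon D_\lambda \to \C \setminus \{0\}$ is continuous and $|\Arg u| < \kappa$.  Then there is a continuum in $D_\lambda$ on which $\im(uv) = 0$, and which contains a point where $v = 0$ and a point where $|v| = \lambda$.
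\end{lemma}

\begin{proof}
Let $\Delta = \{(s,s) : 0 \leq s \leq 1\}$, which is the zero set of $v$.  Let $Z$ be the set of points of $D_\lambda$ where $\im(uv) = 0$, and let $N$ be the set of points of $D$ where $|v| \geq \lambda$.  These sets are closed, $\Delta \subset Z$, and $(0,1) \in N$.

It is enough to find a continuum $\Gamma \subset Z \cup N$ which meets both $\Delta$ and $N$.  Indeed, take a component of $\Gamma \setminus N$ which meets $\Delta$.  Its closure lies in $Z$, and contains a point where $|v| = \lambda$ by Lemma~\ref{lem:classical}(2).

Suppose there is no such $\Gamma$.  By Lemma~\ref{lem:classical}(1) and (5), some continuum $J \subset D \setminus (Z \cup N)$ separates the connected set $\Delta$ from the corner $(0,1)$.  Each of the sides $s = 0$ and $t = 1$ of $D$ joins $\Delta$ to this corner, so $J$ contains points $(0,t_0)$ and $(s_0,1)$.  On $J$ we have $0 < |v| < \lambda$ and $\im(uv) \neq 0$.

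Since $D \setminus \Delta$ is convex, $v$ has a continuous argument $\theta$ on it.  As $\re v(0,1) > 0$, we may choose $\theta$ so that $|\theta(0,1)| < \frac{\pi}{2}$.

The points vertically below $\gamma(0)$ lie in the interior of $G$, so $v(0,t)$ never points straight down.  Hence $-\frac{\pi}{2} < \theta(0,t) < \frac{3\pi}{2}$ for all $t > 0$.  Since $|v(0,t_0)| < \lambda$, we have $\re \gamma(t_0) < \re z$.  So $\gamma(t_0)$ lies on or above the line containing the left face of $G$.  This line passes through $\gamma(0)$ and has slope $\tan\kappa$.  Therefore
\[ \kappa \leq \theta(0,t_0) \leq \kappa + \pi .\]

In the same way, $v(s,1)$ never points straight up, so $-\frac{3\pi}{2} < \theta(s,1) < \frac{\pi}{2}$ for all $s < 1$.  The point $\gamma(s_0)$ lies on or above the line through $\gamma(1)$ of slope $-\tan\kappa$, and so
\[ -\kappa - \pi \leq \theta(s_0,1) \leq -\kappa .\]

Thus the continuous function $\theta + \Arg u$ takes both signs on $J$, and so vanishes at some point of $J$.  At that point $uv$ is real, a contradiction.
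\end{proof}

Let $E \colon \C \to \C \setminus \{0\}$ be the covering map $E(\zeta) = e^{-i\zeta}$.  It has period $2\pi$, and it takes the horizontal line at height $h$ onto the circle of radius $e^h$ about $0$.  The second lemma provides, in these coordinates, paths which follow $X$ and pass over a fixed gap.

\begin{lemma}
\label{lem:paths}
Let $X \subset \C$ be a continuum which contains no circle centred at $0$, and suppose that $X \cap \overline{B}(0,1)$ is disconnected.  Put $Y = X \setminus B(0,1)$ and $H = \log \max_{x \in X} |x|$.  Then there are points $w,z_0,w'$ with a common imaginary part $h$, and paths $\sigma_1,\sigma_2,\ldots$ in the strip $0 \leq \im\zeta \leq H$, such that:
\begin{enumerate}
\item $\re w < \re z_0 < \re w'$, and $E(z_0) \notin X$;
\item every point of $\sigma_k$ is within $\frac{1}{k}$ of $E^{-1}(Y)$;
\item the initial points of the $\sigma_k$ converge to $w$, and the terminal points converge to $w'$; and
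\item the minimum of $\im\zeta$ on $\sigma_k$ converges to $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X \cap \overline{B}(0,1)$ as the union of disjoint nonempty closed sets $M_0$ and $M_1$, and let $S$ be the unit circle.  There is a continuum $T \subset Y$ which meets both $M_0 \cap S$ and $M_1 \cap S$.  Otherwise Lemma~\ref{lem:classical}(1) would split $Y$ into disjoint closed sets $Y_i \supset M_i \cap S$, and then $M_0 \cup Y_0$ and $M_1 \cup Y_1$ would disconnect $X$.  Choose $x \in T \cap M_0 \cap S$ and $y \in T \cap M_1 \cap S$, and fix a real number $\xi$ with $E(\xi) = x$.

Given $k$, cover $T$ by very small open disks, and take a chain of them from $x$ to $y$ in which consecutive links have a point of $T$ in common.  This gives a finite sequence of points of $T$ from $x$ to $y$, with very small steps.  Lift this sequence through $E$, starting at $\xi$, so that the steps are shorter than $\frac{1}{k}$, and join consecutive lifted points by segments.  We obtain a path $\tau_k$ in the strip $0 \leq \im\zeta \leq H$, within $\frac{1}{k}$ of $E^{-1}(Y)$, from $\xi$ to a real number $\xi_k$ with $E(\xi_k) = y$.  Since $x \neq y$, the difference $\xi_k - \xi$ is not a multiple of $2\pi$.

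Suppose first that $|\xi_k - \xi| < 2\pi$ for infinitely many $k$.  Passing to a subsequence, we may assume that $\xi_k = \xi'$ is constant.  The interval between $\xi$ and $\xi'$ is mapped by $E$ onto an arc of $S$ from $M_0$ to $M_1$, and such an arc cannot lie in $X$.  So the interval has an interior point $z_0$ with $E(z_0) \notin X$.  Let $w < w'$ be the ends of the interval, let $h = 0$, and let $\sigma_k$ be $\tau_k$, reversed if necessary.

In the remaining case we may assume that $|\xi_k - \xi| > 2\pi$ for all $k$.  The paths $\tau_k$ and $\tau_k + 2\pi$ lie in the closed upper half-plane, and their endpoints alternate along the real axis.  Hence they intersect.  So some subpath $\tau_k'$ of $\tau_k$, possibly reversed, runs from a point $\zeta$ to $\zeta + 2\pi$.  Let $w_k$ be a lowest point of $\tau_k'$.  Follow $\tau_k'$ from $w_k$ to its end, and then follow $\tau_k' + 2\pi$ as far as $w_k + 2\pi$.  This defines a path $\sigma_k$ on which the minimum of $\im\zeta$ is $\im w_k$.

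Translating $\sigma_k$ by a multiple of $2\pi$, we may assume that $0 \leq \re w_k \leq 2\pi$.  After passing to a subsequence, $w_k$ converges to a point $w$.  Put $w' = w + 2\pi$ and $h = \im w$.  The closed set $X$ does not contain the circle of radius $e^h$ about $0$, so the open segment from $w$ to $w'$ contains a point $z_0$ with $E(z_0) \notin X$.
\end{proof}

In the next result, it is essential that $\rho$ does not depend on $a$.

\begin{prop}
\label{prop:chords}
Let $X \subset \C$ be a continuum, let $p \in \C$ and $r > 0$.  Suppose that $X$ contains no circle centred at $p$, and that $X \cap \overline{B}(p,r)$ is disconnected.  Then there is $\rho \in (0,\frac{r}{2}]$ such that, for every $a \in \overline{B}(p,\rho)$ and every $\varepsilon \in (0,\rho]$, there is a continuum $C \subset X \times X$ satisfying:
\begin{enumerate}
\item $|b - p| \geq r$ and $\langle b' - b, b - a \rangle = 0$ for all $(b,b') \in C$; and
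\item the set $\{|b' - b| : (b,b') \in C\}$ equals $[0,\varepsilon]$.
\end{enumerate}
\end{prop}

\begin{proof}
Applying a similarity, we may assume that $p = 0$ and $r = 1$.  Let $Y$, $h$, $w$, $z_0$, $w'$ and $\sigma_k$ be as in Lemma~\ref{lem:paths}.  Choose $\eta > 0$ so that $B(z_0,3\eta)$ misses $E^{-1}(X)$, and put $z = z_0 + i\eta$.  The points $w$ and $w'$ are lower than $z$, so we can choose $\kappa \in (0,\frac{\pi}{3})$ such that both lie in the interior of $G = G(z,\kappa)$.

We first cut the paths down to arcs which join the two faces of $G$.  For all large $k$, the path $\sigma_k$ misses $B(z_0,2\eta)$ and lies above height $h - \eta$.  It therefore misses both $B(z,\eta)$ and the vertical ray going down from $z$.  So the times at which $\sigma_k$ is in $G$ form two disjoint closed sets, according to whether the path is to the left or to the right of this ray.  For large $k$, the initial time is of the first kind and the terminal time is of the second kind.

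Take the first time of the second kind, and the last earlier time of the first kind.  Strictly between them the path is outside $G$.  The image of this subpath contains an arc with the same endpoints, which we parametrize as $\gamma_k \colon [0,1] \to \C$.  Then $\gamma_k$ avoids the interior of $G$, and runs from the left face of $G$ to the right face.  Its endpoints are at distance at least $\eta$ from $z$, and $\cos\kappa > \frac{1}{2}$.  Hence
\[ \re \gamma_k(0) < \re z - \tfrac{\eta}{2}, \qquad \re \gamma_k(1) > \re z + \tfrac{\eta}{2} .\]

Next we choose $\rho$.  Let $q(v) = (e^{-iv} - 1)/(-iv)$, with $q(0) = 1$.  Fix $\lambda \in (0,\frac{\eta}{2})$ such that
\[ |q(v)| \geq \tfrac{1}{2} \quad \textrm{and} \quad |\Arg q(v)| < \tfrac{\kappa}{2} \qquad \textrm{whenever } |v| \leq \lambda .\]
Then fix a positive $\rho \leq \min\{\frac{\lambda}{2},\frac{1}{2}\}$ such that
\[ \left| \Arg \frac{b}{b-a} \right| < \frac{\kappa}{2} \qquad \textrm{whenever } |b| \geq 1 \textrm{ and } |a| \leq \rho .\]

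Now let $|a| \leq \rho$, and let $k$ be large.  For $0 \leq s \leq t \leq 1$ write
\[ v = \gamma_k(t) - \gamma_k(s), \qquad b = E(\gamma_k(s)), \qquad b' = E(\gamma_k(t)) .\]
Then $|b| \geq 1$ and $b' - b = -iv\,q(v)\,b$.  On the set where $|v| \leq \lambda$, define $u = q(v)\,b/(b-a)$.  This function is continuous and nonzero, $|\Arg u| < \kappa$, and
\[ \frac{\langle b' - b, b - a \rangle}{|b-a|^2} = \re \frac{b'-b}{b-a} = \re(-iuv) = \im(uv) .\]
Apply Lemma~\ref{lem:wedge}, and take the image of the resulting continuum under $(s,t) \mapsto (b,b')$.  We obtain a continuum $C_k \subset \C \times \C$ on which $\langle b' - b, b - a \rangle = 0$.  It contains a pair with $b = b'$, and a pair with
\[ |b' - b| = \lambda\,|q(v)|\,|b| \geq \tfrac{\lambda}{2} \geq \rho .\]

The map $E$ is bounded and uniformly continuous on horizontal strips of finite height.  So the sets $C_k$ are uniformly bounded, and by Lemma~\ref{lem:paths}(2) the greatest distance from a point of $C_k$ to $Y \times Y$ tends to $0$.  By Lemma~\ref{lem:classical}(3), a subsequence converges to a continuum $C' \subset Y \times Y$.  This continuum satisfies (1), and contains both a pair with $b = b'$ and a pair with $|b' - b| \geq \rho$.

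Finally, given $\varepsilon \in (0,\rho]$, take a component of $\{(b,b') \in C' : |b' - b| < \varepsilon\}$ which contains a pair with $b = b'$.  By Lemma~\ref{lem:classical}(2), its closure $C$ satisfies (2).
\end{proof}

Given $a$ and $C$ as in Proposition~\ref{prop:chords}, we copy the chords to the point $a$ by setting
\[ W(a,C) = \{a + b' - b : (b,b') \in C\} .\]
This is a nondegenerate continuum in $\overline{B}(a,\varepsilon)$ which contains $a$.  If $(b,b') \in C$ and $b \neq b'$, then $a$, $b$, $b'$, $a + b' - b$ are the consecutive vertices of a rectangle, with sides $|b - a| \geq \frac{r}{2}$ and $|b' - b| \leq \varepsilon$.  Hence we have the following.
\begin{itemize}
\item[($*$)] If $a \in X$ and $W(a,C) \cap X \neq \{a\}$, then $a$ is a vertex of a rectangle inscribed in $X$ whose sides have lengths at least $\frac{r}{2}$ and at most $\varepsilon$, respectively.
\end{itemize}

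\begin{thmnonlc}
Let $X \subset \C$ be a continuum which is not locally connected.  Then there is $c > 0$ such that, for every $\varepsilon > 0$, some rectangle inscribed in $X$ has one side of length at least $c$ and an adjacent side of length at most $\varepsilon$.
\end{thmnonlc}

\begin{proof}
The conclusion is clear if $X$ contains a circle, so assume that it does not.

We begin by finding infinitely many strands of $X$ which cross an annulus.  There is a point $o \in X$ at which $X$ is not connected im kleinen.  So, for some $r > 0$, the component of $o$ in $X \cap \overline{B}(o,3r)$ is not a neighbourhood of $o$ in $X$.  Since components are closed, there are infinitely many distinct components $K_1,K_2,\ldots$ of $X \cap \overline{B}(o,3r)$ which meet $B(o,r)$.  Each of them meets the boundary circle of $\overline{B}(o,3r)$, by Lemma~\ref{lem:classical}(2).  Let
\[ A = \{z \in \C : r \leq |z - o| \leq 3r\} .\]
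The set $K_n \cap A$ contains a continuum $L_n$ which meets both boundary circles of $A$; otherwise Lemma~\ref{lem:classical}(1) would give a separation of $K_n$.  Choose $a_n \in L_n$ with $|a_n - o| = 2r$.  Passing to a subsequence, we may assume that $a_n$ converges to a point $p \in X$.

The disk $\overline{B}(p,r)$ lies in $A$ and contains $a_n$ for all large $n$.  These points lie in different components of $X \cap \overline{B}(o,3r)$, so $X \cap \overline{B}(p,r)$ is disconnected.  Let $\rho$ be given by Proposition~\ref{prop:chords}.  We show that $c = \frac{r}{2}$ is as required.

Suppose, for a contradiction, that for some $\varepsilon > 0$ no rectangle inscribed in $X$ has one side of length at least $c$ and an adjacent side of length at most $\varepsilon$.  We may assume that $\varepsilon \leq \min\{\rho,\frac{r}{4}\}$, and that $|a_n - p| \leq \varepsilon$ for all $n$.  Let $C_n$ be the continuum given by Proposition~\ref{prop:chords} for $a_n$ and $\varepsilon$, and put $W_n = W(a_n,C_n)$.  Then $W_n \subset \overline{B}(p,\frac{r}{2}) \subset A$, and by ($*$),
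\[ W_n \cap X = \{a_n\} .\]

Choose $(b_n,b_n') \in C_n$ with $|b_n' - b_n| = \varepsilon$.  Passing to a further subsequence, we may assume that these pairs converge to some $(b,b') \in X \times X$.  Then
\[ |b - p| \geq r, \qquad |b' - b| = \varepsilon, \qquad \langle b' - b, b - p \rangle = 0 .\]
By our supposition, the fourth vertex $z = p + b' - b$ does not belong to $X$.  It lies in the interior of $A$, so there is a closed disk $Q \subset A \setminus X$ centred at $z$.  The points $a_n + b_n' - b_n \in W_n$ converge to $z$, so $W_n$ meets $Q$ for all large $n$.  After renumbering, assume this holds for $n = 1,2,3$.  For these $n$, the set $P_n = Q \cup W_n$ is a continuum in $A$ which contains $z$ and meets $X$ only at $a_n$.

It remains to see that one point $z$ cannot be joined in this way to three different strands.  Choose pairwise disjoint, connected, relatively open subsets $U_1,U_2,U_3$ of $A$ such that $L_i \subset U_i$, and $U_i \cap P_j = \emptyset$ for $i \neq j$.  This is possible since $L_1,L_2,L_3$ are disjoint continua and $L_i \cap P_j = \emptyset$ for $i \neq j$.  Each $U_i$ is arcwise connected.  So it contains an arc $\ell_i$ which joins the two boundary circles of $A$ and meets them only at its endpoints.

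These three arcs miss $z$, and they cut $A$ into three sectors.  The sector containing $z$ lies between two of the arcs, say $\ell_2$ and $\ell_3$.  Then $\ell_2 \cup \ell_3$ separates $z$ from $\ell_1$ in $A$.  But $P_1 \cup U_1$ is a connected subset of $A$ which contains $z$ and $\ell_1$, and which misses $U_2 \cup U_3$.  This is a contradiction.
\end{proof}

\begin{thmclass}
A nondegenerate continuum has a plane embedding with no inscribed rectangle if and only if it is an arc or a simple triod.
\end{thmclass}

\begin{proof}
Suppose $X \subset \C$ is a nondegenerate continuum with no inscribed rectangle.  It is locally connected by Theorem~\ref{thm:nonlc}, and so it is an arc or a simple triod by Lemma~\ref{lem:lc}.

Conversely, consider the simple triod $T = [-1,1] \cup [0,i]$.  No three vertices of a rectangle are collinear.  So a rectangle inscribed in $T$ would have two vertices on $[-1,1]$ and the other two on $[0,i]$.  The segments joining these two pairs would be opposite sides or diagonals.  They are not parallel, so they would be diagonals, and would cross at an interior point of each.  This is impossible in $T$.  Thus neither $T$ nor the arc $[-1,1] \subset T$ has an inscribed rectangle.
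\end{proof}

\begin{thmvertex}
\leavevmode
\begin{enumerate}
\item Let $X \subset \C$ be a continuum which contains no circle, and suppose $X$ is not connected im kleinen at $p \in X$.  If $p$ is not accessible, then $p$ is a vertex of a rectangle inscribed in $X$.
\item If $X$ is an arc-like continuum and $p \in X$, then there is a plane embedding of $X$ in which $p$ is not a vertex of any inscribed rectangle.
\end{enumerate}
\end{thmvertex}

\begin{proof}
For (1), suppose that $p$ is not such a vertex.  Since $X$ is not connected im kleinen at $p$, the set $X \cap \overline{B}(p,r)$ is disconnected for some $r > 0$.  Apply Proposition~\ref{prop:chords} with $a = p$.  By ($*$), we obtain a nondegenerate continuum $W$ with $W \cap X = \{p\}$.

For each integer $j$, cover the compact set $\{z \in W : 2^{-j-1} \leq |z - p| \leq 2^{-j}\}$ by finitely many closed disks which are centred on it, miss $X$, and have radius less than $2^{-j-2}$.  The union of all these disks and $\{p\}$ is a continuum $W'$ with $W' \cap X = \{p\}$.  The family of disks is locally finite away from $p$, so $W'$ is connected im kleinen at every point other than $p$.  By Lemma~\ref{lem:classical}(4), $W'$ is locally connected.  It therefore contains an arc ending at $p$, and so $p$ is accessible.

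For (2), use Lemma~\ref{lem:nq} to embed $X$ so that some arc ending at $p$ meets $X$ only at $p$.  By the Schoenflies theorem, we may assume that this arc is $[-1,0]$ and that $p = 0$.  The map $z \mapsto z/(z+1)$ then embeds $X$ in $\C$, fixing $0$, so that the image meets $(-\infty,0]$ only at $0$.  Composing with the principal eighth root, we obtain an embedding of $X$ in $\{0\} \cup \{z \neq 0 : |\Arg z| < \frac{\pi}{8}\}$ which takes $p$ to $0$.  No two nonzero points of this set form a right angle at $0$.
\end{proof}

\end{document}
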